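\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent Step #1. \textit{#2.}}

\begin{document}

\title{Simultaneous blow-up and a sharp condition for mass separation\\
in the two species Keller-Segel system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Keller-Segel system with two species blows up, do both species take part in
the singularity? We answer this question in $\R^2$ without symmetry assumptions.
Both densities become unbounded at every blow-up point, and the pair of masses
concentrated there is a finite sum of points of the threshold curve. These two
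results hold for any number of species. For two species, let $\kappa$ be the ratio
of the sensitivities, each divided by its diffusivity. If $1/2<\kappa<2$, both
species form a Dirac mass at every blow-up point. If $\kappa<1/2$ or $\kappa>2$, one
of them may fail to do so, and we find the total masses for which this happens
always, never, or depending on the data.
\end{abstract}

\section{Introduction}

Cells that secrete a chemical and move up its gradient can gather into very dense
aggregates. When two kinds of cells follow the same chemical, an aggregate may
contain both kinds, or it may sort them and admit only one.

For a single species with sensitivity $\chi$, the parabolic-elliptic version of the
Keller-Segel model \cite{KS} in the plane has global solutions exactly when the mass
is at most $8\pi/\chi$ \cite{BDP,Wei}. A solution that blows up forms finitely many
Dirac masses, called \emph{collapses} \cite{SS,Su}. Their masses are integer
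multiples of $8\pi/\chi$ \cite{CLW}, and the value $16\pi/\chi$ occurs \cite{CGMN}.
For two species the model is
\begin{equation}\label{two}
\partial_tu_1=\mu\Delta u_1-\chi_1\nabla\cdot(u_1\nabla v),\qquad
\partial_tu_2=\Delta u_2-\chi_2\nabla\cdot(u_2\nabla v),\qquad
\nabla v=\nabla G*(u_1+u_2),
\end{equation}
where $G(x)=-\frac1{2\pi}\log|x|$ and $\mu,\chi_1,\chi_2>0$. The total masses
$\theta_1,\theta_2$ are conserved. Put
\[
P(m_1,m_2)=8\pi\Big(\frac{\mu m_1}{\chi_1}+\frac{m_2}{\chi_2}\Big)-(m_1+m_2)^2 .
\]
Following work of Wolansky \cite{W}, Conca, Espejo and Vilches found the analogue
of the critical mass.

\begin{theorem}[\cite{CEV,EVC}]
For data with finite entropy and second moment, system \eqref{two} has a global
solution if $P(\theta_1,\theta_2)>0$, $\theta_1<8\pi\mu/\chi_1$ and
$\theta_2<8\pi/\chi_2$. If one of these inequalities is strictly reversed, blow-up
can occur.
\end{theorem}

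Global existence for more species is studied in \cite{HT,KW}. The paper \cite{EVC}
ends with questions about the singularity itself. \textit{Is blow-up simultaneous
without radial symmetry? Can one species form a Dirac mass while the other does
not, and does this depend on the size of the data?} The second phenomenon is called
\emph{mass separation}.

Espejo, Stevens and Vel\'azquez \cite{ESV} proved simultaneous blow-up for radial
solutions. The closest work to ours is that of Espejo, Stevens and Suzuki
\cite{ESS}. They obtained simultaneous blow-up of non-radial solutions in a region
of the parameters, collapses of possibly zero mass for each component, a
quantization relation for the total mass, and subcollapses. They also proved mass
separation for radial solutions when the other components have small mass. The
computations in \cite{KL} raised the possibility that only one density blows up.

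We answer these questions for all nonnegative data in $L^1\cap L^\infty$. Let $x_0$
be a blow-up point, let $m_1(x_0),m_2(x_0)$ be the masses concentrated there, and
set
\[
\kappa=\frac{\chi_1}{\mu\chi_2},\qquad
\theta^*=\frac{8\pi\mu}{\chi_1}-\frac{16\pi}{\chi_2}.
\]
\begin{itemize}
\item \emph{Quantization} (Theorem \ref{quant}). At the parabolic scale the solution
resolves into finitely many separate point masses. The pair of masses of each one
converges to a point of
\begin{equation}\label{Gamma}
\Gamma=\{m\neq0:\ P(m)=0,\ \ 0\le m_1\le 8\pi\mu/\chi_1,\ \ 0\le m_2\le8\pi/\chi_2\},
\end{equation}
and $(m_1(x_0),m_2(x_0))$ is the sum of these points.
\item \emph{Simultaneous blow-up} (Theorem \ref{simul}). For all values of the
parameters, the supremum of each density near $x_0$ tends to infinity.
\item \emph{Mass separation} (Theorems \ref{capture} and \ref{diagram}). If
$1/2<\kappa<2$, then $m_1(x_0)$ and $m_2(x_0)$ are both positive. If $\kappa<1/2$,
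then $m_2(x_0)>0$, and $m_1(x_0)$ behaves as in the table below. The case $\kappa>2$
is symmetric.
\end{itemize}
\begin{center}
\begin{tabular}{c|c|c}
$\kappa<1/2$ & $\theta_1\le\theta^*$ & $\theta_1>\theta^*$\\ \hline
$\theta_2>8\pi/\chi_2$ & always $m_1(x_0)=0$ &
$m_1(x_0)=0$ and $m_1(x_0)\ge\theta^*$ both occur, on open sets of data\\
$\theta_2\le8\pi/\chi_2$ & no blow-up point & always $m_1(x_0)\ge\theta^*$
\end{tabular}
\end{center}
The first two results are proved for any number of species. The ranges $\kappa<1/2$
and $\kappa>2$ are those in which the parabola $P=0$ crosses one of the lines
$\theta_2=8\pi/\chi_2$, $\theta_1=8\pi\mu/\chi_1$ inside the open quadrant. We do not
decide whether separation can occur when $\kappa$ is exactly $1/2$ or $2$.

The symmetrized weak formulation, $\varepsilon$-regularity and parabolic rescaling
used below come from Senba and Suzuki \cite{SS,Su}. For one species, quantization is
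due to Suzuki and to Chen, Li and Wang \cite{Su,CLW}. Lemma \ref{rearr} is a local
form of the symmetrization method of Talenti, which D\'iaz and Nagai \cite{DN}
brought to chemotaxis. The main new step is to compare the mass that leaks out of a
subcollapse with its variance. This gives a rate of concentration without any
linearization, and the rate is fast enough to trap the other species.

\section{Preliminaries}

We work with the more general system
\begin{equation}\label{sys}
\partial_tu_i=d_i\nabla\cdot(\nabla u_i-u_i\nabla v_i),\qquad
\nabla v_i=\sum_{j}a_{ij}\nabla G*u_j,\qquad i=1,\dots,n,
\end{equation}
where $d_i>0$ and $a_{ij}=a_{ji}>0$. With $(s_1,s_2)=(\chi_1/\mu,\chi_2)$, system
\eqref{two} written for the unknowns $u_i/s_i$ is the case $d=(\mu,1)$,
$a_{ij}=s_is_j$.

The data $u_{i0}\in L^1\cap L^\infty$ are nonnegative, with masses $\theta_i>0$ and
$\sum\theta_i\le M$. The usual contraction argument in $L^1\cap L^\infty$ gives a
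maximal solution $u=(u_i)$ on $[0,T)$. It is smooth and positive for $t>0$, conserves
each mass, and is unbounded if $T<\infty$. The system is invariant under
$u\mapsto\lambda^2u(\lambda x,\lambda^2t)$. We write
\[
\rho=\sum_iu_i,\qquad w=\sum_iu_i/d_i .
\]
We fix a smooth radial cutoff $0\le\phi\le1$ with $\phi=1$ on $B_1$ and support in
$B_2$. Convergence of measures is vague convergence, that is, against $C_c(\R^2)$.
Until Theorem \ref{quant}, constants depend only on $a,d,M$ and the geometry at hand.

As in \cite{SW}, for $m\in[0,\infty)^n$ and $J\subset\{1,\dots,n\}$ we put
\[
\Lambda_J(m)=8\pi\sum_{i\in J}m_i-\sum_{i,j\in J}a_{ij}m_im_j,\qquad
\Lambda=\Lambda_{\{1,\dots,n\}},
\]
and we define
\[
\Sigma=\{m\ne0:\ \Lambda(m)=0,\ \Lambda_J(m)\ge0\text{ for all }J\}.
\]
For \eqref{two}, in the original unknowns, $\Lambda$ becomes $P$ and $\Sigma$ becomes
$\Gamma$. Since $a_{ij}>0$, the set $\Sigma$ is compact and
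\begin{equation}\label{sum}
\Lambda(m^1+\dots+m^N)<0\qquad\text{if }N\ge2\text{ and }m^1,\dots,m^N\in\Sigma .
\end{equation}

By the symmetry of $(a_{ij})$, for $\psi\in C^2_b(\R^2)$,
\begin{equation}\label{weak}
\frac d{dt}\int\psi w=\mathcal W_\psi[u]:=\int\rho\,\Delta\psi-\frac1{4\pi}\sum_{i,j}a_{ij}
\iint\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\,u_i(x)u_j(y).
\end{equation}
In particular $|\mathcal W_\psi[u]|\le C\|D^2\psi\|_\infty$. No such bound is
available for a single component.

Where $|\nabla v_i|\le B$, the function $u_i$ solves a linear equation in divergence
form with bounded drift. There we use two results of \cite{AS}. Bounded solutions
satisfy local H\"older estimates, up to the top of a cylinder. Nonnegative solutions
satisfy the Harnack inequality $\sup_{Q^-}u_i\le C\inf_{Q^+}u_i$, where $Q^\pm$ are
interior subcylinders and $Q^-$ is strictly earlier than $Q^+$. The constants depend
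only on $d_i$, $B$ and the cylinders. We also use two elementary facts.
\begin{itemize}
\item[(a)] If $\psi\in C^2_c$ and $|\nabla v_i|\le B$ on $\supp\nabla\psi$, then
$|\frac d{dt}\int\psi u_i|\le C(\psi,B)\int_{\supp\nabla\psi}u_i$.
\item[(b)] The function $\psi=(1-|x-x_1|^2)_+^3$ satisfies
$\Delta\psi-B|\nabla\psi|\ge-C\psi$. So if $|\nabla v_i|\le B$ on $B(x_1,1)$, then
$e^{Ct}\int\psi u_i$ is nondecreasing for a suitable $C$.
\end{itemize}

\begin{lemma}[$\varepsilon$-regularity]\label{eps}
There are $\varepsilon_0,c_*,C>0$ with the following property. Let $u$ be a solution
on a time interval containing $[t_0-r^2,t_0]$, with
$\int_{B(x_0,r)}\rho(t_0)\le\varepsilon_0$. Then $r^2\rho+r|\nabla v_i|\le C$ for
$|x-x_0|\le c_*r$ and all $t$ in that interval with $|t-t_0|\le c_*r^2$.
\end{lemma}

\begin{proof}
Take $x_0=0$, $r=1$. By \eqref{weak}, $\int_{B_{1/2}}\rho(t)\le C\varepsilon_0$ for
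$|t-t_0|\le\varepsilon_0$. Let $D=\min\{\frac14-|x|,(t-t_0+\varepsilon_0)^{1/2}\}$ on
$\overline B_{1/4}\times[t_0-\varepsilon_0,t_1]$, where $t_1\le t_0+\varepsilon_0$
belongs to the interval. Suppose that $D^2\rho$ has a maximum larger than $16$, at
$(\bar x,\bar t)$. Rescale around this point with
$\lambda=\rho(\bar x,\bar t)^{-1/2}$. The new solution has $\rho(0,0)=1$ and
$\rho\le4$ on $B_2\times[-4,0]$, so its drift is bounded on $B_1\times[-4,0]$. The
H\"older estimate gives $\int_{B_1}\rho(0)\ge c$, with $c$ independent of
$\varepsilon_0$. This is impossible for small $\varepsilon_0$. Hence $D^2\rho\le16$.
The bound on $\nabla v_i$ in a smaller disc follows from this and $\int\rho\le M$.
\end{proof}

We call $x_0$ a \emph{blow-up point} if $\rho$ is unbounded in every neighbourhood of
$(x_0,T)$, and we put $\varepsilon_1=\varepsilon_0/\max d_i$.

\begin{lemma}[Formation of collapses]\label{coll}
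If $T<\infty$, the set $\mathcal B$ of blow-up points is finite and nonempty, and
\[
u_i(t)\rightharpoonup f_i+\sum_{x_0\in\mathcal B}m_i(x_0)\delta_{x_0}\qquad(t\uparrow T).
\]
Here $f_i\in L^1$ is continuous and positive off $\mathcal B$, $m(x_0)\neq0$, and
$m_i(x_0)<\theta_i$. Moreover $u_i\ge c_0>0$ near $\mathcal B$ for $T/2\le t<T$.
\end{lemma}

\begin{proof}
By \eqref{weak}, $w(t)$ is tight and has a limit $w(T)$. By Lemma \ref{eps}, the
solution and its drift stay bounded outside a large disc, and near every point with
$w(T)(\{x\})<\varepsilon_1$. So $\mathcal B$ is the finite set of the remaining
points, and it is nonempty. Off $\mathcal B$, the H\"older and Harnack estimates give
locally uniform convergence to some $f_i>0$. By (a), $\int\psi u_i$ converges whenever
$\psi$ is constant near each point of $\mathcal B$. This gives the limit, and
$m_i(x_0)\le\theta_i-\int f_i<\theta_i$. Finally
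$\partial_tu_i-d_i\Delta u_i+d_i\nabla v_i\cdot\nabla u_i\ge0$, so the minimum
principle on a small disc around $x_0$ gives the lower bound.
\end{proof}

\begin{lemma}[Local second moment]\label{vir}
Let $\psi=\phi|x|^2$ and $m=\int_{B_1}u$. Then
\[
\Big|\mathcal W_\psi[u]-\frac{\Lambda(m)}{2\pi}\Big|\le
C\Big(\sum_i\Big|\int_{B_1}x\,u_i\Big|+\int_{B_1}|x|^2\rho+\int_{B_3\setminus B_1}\rho\Big).
\]
\end{lemma}

\begin{proof}
The parts of \eqref{weak} with all variables in $B_1$ give $\Lambda(m)/2\pi$. Those
with a variable in $B_3\setminus B_1$ are bounded by the last term. What remains is
$2\sum_i\int_{B_1}u_i\,x\cdot b_i$, where
$b_i=\sum_ja_{ij}\nabla G*(u_j1_{\R^2\setminus B_3})$. On $B_1$ both $b_i$ and
$\nabla b_i$ are bounded by $C$.
\end{proof}

The next lemma will produce the conditions $\Lambda_J\ge0$, which the second moment
does not detect.

\begin{lemma}[Rearrangement inequality]\label{rearr}
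Let $u$ be a smooth solution for $t_1\le t\le t_2$, with $u_i<1$ on $\partial B_1$ for
all $i$. Put $m_i=\int_{B_1}u_i$, $q_i=\int_{B_1}(u_i-1)_+$ and
$\alpha=\sup_{i,t}|\{u_i>1\}\cap B_1|$. Then, for every $J$,
\[
\int_{t_1}^{t_2}\Big(\Lambda(m)-\Lambda_J(m)-8\pi\sum_{i\notin J}(m_i-q_i)\Big)dt
\le C\alpha(1+t_2-t_1).
\]
\end{lemma}

\begin{proof}
All sets and integrals are taken in $B_1$. Let $Y$ be the Heaviside function with
$Y(0)=1/2$. For $\ell\ge1$ put $D(\ell)=-\int_{\{u_i>\ell\}}\Delta u_i$. At regular
values $D(\ell)=\int_{\{u_i=\ell\}}|\nabla u_i|$, so $D\ge0$ everywhere by right
continuity. We have $\int\nabla\cdot((u_i-\ell)_+\nabla v_i)=0$, and $\nabla u_i$,
$\Delta u_i$ vanish a.e.\ on each level set. Hence
\begin{equation}\label{level}
\int Y(u_i-\ell)\,\partial_tu_i=-d_iD(\ell)+d_i\ell\sum_ja_{ij}\int Y(u_i-\ell)\,u_j .
\end{equation}
In the same way $q_i'\le C$. Since $0\le q_i\le M$, it follows that
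$\int|q_i'|\,dt\le C(1+t_2-t_1)$.

Let $\zeta=(u_i-1)_+$ and $Q_i(t)=\iint\min\{\zeta(x,t),\zeta(y,t)\}\,dx\,dy$. This
function is Lipschitz and $0\le Q_i\le\alpha M$. For a.e.\ $t$,
\[
\tfrac12Q_i'=\iint\partial_t\zeta(x)\,Y(\zeta(y)-\zeta(x))\,dx\,dy
=\int_{\{u_i(y)>1\}}\Big(q_i'-\int Y(u_i(x)-u_i(y))\,\partial_tu_i(x)\,dx\Big)dy .
\]
The coarea formula, the Cauchy-Schwarz inequality and the isoperimetric inequality
give
\[
\int_{\{u_i>1\}}D(u_i(y))\,dy\ge\int_1^\infty D(\ell)\int_{\{u_i=\ell\}}\frac1{|\nabla u_i|}\,d\ell
\ge\int_1^\infty\mathcal H^1(\{u_i=\ell\})^2\,d\ell\ge4\pi q_i .
\]
Inserting \eqref{level}, we obtain
\begin{equation}\label{Q}
4\pi q_i-\sum_ja_{ij}X_{ij}\le\frac{Q_i'}{2d_i}+\frac{\alpha|q_i'|}{d_i},\qquad
X_{ij}:=\iint u_i(y)u_j(x)\,Y(u_i(x)-u_i(y))\,dx\,dy .
\end{equation}
Let $k_j(s)=\sup_{|E|=s}\int_Eu_j$. It is concave, and $k_j'$ is the decreasing
rearrangement of $u_j$. Put $s_-=|\{u_i>\ell\}|$ and $s_+=|\{u_i\ge\ell\}|$. Then
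$\int Y(u_i-\ell)u_j\le\frac12(k_j(s_-)+k_j(s_+))$. By concavity, this is at most the
mean of $k_j$ on $[s_-,s_+]$, where $k_i'=\ell$. Hence $X_{ij}\le\int_0^\pi k_i'k_j\,ds$,
and so $X_{ij}+X_{ji}\le m_im_j$. Therefore
\[
2\sum_{i\notin J}\sum_ja_{ij}X_{ij}\le\sum_{i,j\notin J}a_{ij}m_im_j
+2\sum_{i\notin J,\,j\in J}a_{ij}m_im_j=8\pi\sum_{i\notin J}m_i-\Lambda(m)+\Lambda_J(m).
\]
Now sum \eqref{Q} over $i\notin J$ and integrate in time.
\end{proof}

\section{Quantization of the collapses}

We begin with a rigidity property, which will be used at two different scales. A
limit of solutions that has compact support at some time consists of critical point
masses at all earlier times. The reason is that any diffuse mass would have spread to
infinity.

\begin{proposition}\label{rigid}
Let $u^{(p)}$ be solutions on $(-T_p,0)$ with total mass at most $M$, where
$T_p\to\infty$. Suppose that $u^{(p)}(t)$ has a limit $u^{(p)}(0)$ as $t\uparrow0$, and
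that $u^{(p)}(0)\rightharpoonup\nu=(\nu_i)$ with $\supp\nu\subset\overline B_{R_1}$,
$R_1\ge0$. Then, along a subsequence, $w^{(p)}(t)\rightharpoonup w(t)$ for all $t\le0$,
and $w(t)$ is continuous in $t$. For each $t<0$, every limit point of $u^{(p)}(t)$ has
the form
\[
\sum_{k=1}^Nm^k\delta_{y_k},\qquad m^k\in\Sigma,\qquad\sum_km^k=\nu(\R^2),\qquad
|y_k|\le2R_1+R_0|t|^{1/2},
\]
with distinct points $y_k$. The constant $R_0$ depends only on $a,d,M$.
\end{proposition}

\begin{proof}
Step 1. \textit{The singular set.} The convergence of $w^{(p)}$ and the continuity of
$w$ follow from \eqref{weak} and the Arzel\`a-Ascoli theorem. Let
$S=\{(x,t):t<0,\ w(t)(\{x\})\ge\varepsilon_1\}$. By Lemma \ref{eps}, $u^{(p)}$ and
$\nabla v_i^{(p)}$ are uniformly bounded near each point of
$(\R^2\times(-\infty,0))\setminus S$ for large $p$. In particular $S$ is relatively
closed. Its time slices $S_t$ are finite.

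If $|x|>2R_1$ and $t_1\le t<0$, then \eqref{weak} gives
$\int_{B(x,|x|/4)}\rho^{(p)}(t)\le o(1)+C|t_1|/|x|^2$. So for a suitable $R_0$ the same
bounds hold, uniformly for $t\in[t_1,0)$, on compact subsets of the \emph{exterior
region} $|x|>2R_1+R_0|t_1|^{1/2}$.

\step{2}{There is no diffuse mass} Let $(x_1,t_1)\notin S$, $t_1<0$. Join $x_1$ to a
point $x_2$ far inside the exterior region by a path that avoids $S_{t_1}$. A
neighbourhood of this path avoids $S$ for times close to $t_1$. Apply the Harnack
inequality along the path, and then near $x_2$ up to time $0$. On a neighbourhood of
$(x_1,t_1)$ we get
\[
u_i^{(p)}\le C\,u_i^{(p)}(0)\big(\overline B(x_2,1)\big)\longrightarrow0 .
\]
Thus $u^{(p)}\to0$ locally uniformly off $S$. Fix $t_0<0$ and pass to a subsequence
along which $u^{(p)}(t_0)$ converges. The limit is supported in $S_{t_0}$. Its total
mass vector is $\nu(\R^2)$, by (a) with $\nabla\psi$ supported in the exterior region.

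\step{3}{Each atom lies in $\Sigma$} Let $m\neq0$ be the mass vector of an atom. After
a translation and a fixed rescaling, we may assume that
$S_{t_0}\cap\overline B_3=\{0\}$ and that $S_t\cap\overline B_3\subset B_{1/2}$ for
$|t-t_0|\le\epsilon$. By (a) and Step 2, $\int_{B_1}u^{(p)}(t)\to m$ uniformly for these
$t$. The function $V(t)=\int\phi|x|^2w(t)$ is nonnegative and Lipschitz, and
$V(t_0)=0$. Passing to the limit in Lemma \ref{vir} gives
\[
\Big|V(t)-\frac{\Lambda(m)}{2\pi}(t-t_0)\Big|\le C\Big|\int_{t_0}^t\sqrt V\,\Big|\le C|t-t_0|^{3/2}.
\]
Since $V\ge0$ on both sides of $t_0$, we have $\Lambda(m)=0$.

Next we apply Lemma \ref{rearr} to $u^{(p)}$ on $[t_0-\epsilon,t_0+\epsilon]$. If
$t_p\to t$, then $\{u_i^{(p)}(t_p)>1\}\cap B_1$ eventually lies in any given
neighbourhood of the finite set $S_t$. So $\alpha\to0$. By Step 2,
$\int_{B_1}\min\{u_i^{(p)},1\}\to0$ as well. Hence $\Lambda_J(m)\ge\Lambda(m)=0$ for
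every $J$.
\end{proof}

From now on $T<\infty$, $x_0$ is a blow-up point, and constants may depend on the
solution. We use the self-similar variables
\[
z_i(y,\tau)=e^{-\tau}u_i\big(x_0+e^{-\tau/2}y,\ T-e^{-\tau}\big),
\]
and keep the letters $\rho,w,v_i$ for the quantities built from $z$. For a compactly
supported test function $\psi(y,\tau)$,
\begin{equation}\label{L}
\frac d{d\tau}\int\psi z_i=\int z_i\,\LL_i\psi,\qquad
\LL_i\psi=\partial_\tau\psi+d_i(\Delta\psi+\nabla v_i\cdot\nabla\psi)+\tfrac12y\cdot\nabla\psi .
\end{equation}
Identity \eqref{weak} holds with the extra term $\frac12\int w\,y\cdot\nabla\psi$.

\begin{theorem}[Quantization]\label{quant}
There are $N\ge1$, vectors $m^1,\dots,m^N\in\Sigma$ and $C^1$ curves
$\xi_1(\tau),\dots,\xi_N(\tau)$, defined for large $\tau$, such that
\[
m(x_0)=m^1+\dots+m^N,\qquad
z(\tau)-\sum_{k=1}^Nm^k\delta_{\xi_k(\tau)}\rightharpoonup0\quad(\tau\to\infty).
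\]
The curves and their derivatives are bounded, and their mutual distances are bounded
from below.
\end{theorem}

\begin{proof}
Step 1. \textit{The centres.} Put
$u^\tau(x,t)=e^{-\tau}u(x_0+e^{-\tau/2}x,\,T+e^{-\tau}t)$. Then $u^\tau(-1)=z(\tau)$,
and $u^\tau(0)\rightharpoonup m(x_0)\delta_0$ by Lemma \ref{coll}. Let $\Omega$ be the
set of limit points of $z(\tau)$. It is compact, and $z(\tau)$ approaches it. By
Proposition \ref{rigid}, each element of $\Omega$ is a finite sum of atoms in
$\overline B_{R_0}$, with masses in $\Sigma$ adding up to $m(x_0)$.

There is $\delta\in(0,1/2)$ such that any two atoms of an element of $\Omega$ are at
distance at least $10\delta$. Otherwise a limit of elements of $\Omega$ would have an
atom whose mass is a sum of several elements of $\Sigma$, against \eqref{sum}.
Consequently, nearby elements of $\Omega$ have the same number of atoms, at nearby
positions. Consider
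\[
\Phi(\xi,\tau)=\int\phi\Big(\frac{y-\xi}\delta\Big)(y-\xi)\,w(y,\tau)\,dy .
\]
If $z(\tau)$ is replaced by an element of $\Omega$ with an atom at $y_k$, this map
equals $W_k(y_k-\xi)$ on $B(y_k,\delta)$, with $W_k\ge c$. For large $\tau$,
$\Phi(\cdot,\tau)$ is $C^1$-close to such a map. It therefore has exactly one zero near
each atom, and that zero is uniformly nondegenerate. By the implicit function theorem
these zeros form a fixed number $N$ of $C^1$ curves $\xi_k$. By \eqref{weak},
$|\partial_\tau\Phi|\le C$, so $|\xi_k'|\le C$.

When working near $\xi_k$ we write $r=|y-\xi_k(\tau)|$, and we set
\[
\phi_k=\phi\Big(\frac{y-\xi_k}\delta\Big),\qquad m^k_i(\tau)=\int\phi_kz_i,\qquad
V_k(\tau)=\int\phi_k\,r^2w .
\]
Then $V_k\to0$, the distance from $m^k(\tau)$ to $\Sigma$ tends to $0$, and the mass of
$z$ on compact sets outside the discs $B(\xi_k,\delta)$ tends to $0$. It remains to
show that $m^k(\tau)$ converges.

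\step{2}{The final profile controls the density between the centres} Let $R=R_0+3$ and
\[
F_i(\tau)=\int_{|x-x_0|\le3Re^{-\tau/2}}f_i,\qquad F=\sum_iF_i,\qquad
h(\tau)=F(\tau-2)-F(\tau+2).
\]
The function $F$ decreases strictly to $0$. For large $\tau$, $h(\tau)$ bounds the mass
of $u^\tau(0)$ in the annulus $\mathcal A=\{2R\le|x|\le5R\}$. By Step 1 of Proposition
\ref{rigid}, the drift of $u^\tau$ is uniformly bounded on $\mathcal A\times[-2,0)$. We
claim that for each $r_1\in(0,\delta]$ and all large $\tau$,
\begin{equation}\label{outer}
|\nabla v_i|\le C(r_1),\quad\rho\le C(r_1)\,h(\tau)\qquad\text{if }|y|\le4R\text{ and }
\min_k|y-\xi_k|\ge r_1 .
\end{equation}
Indeed, Lemma \ref{eps} bounds the drift on $B_{5R}\setminus\bigcup_kB(\xi_k,r_1/2)$.
Join $y$ to the circle $|y|=3R$ by a path of bounded length outside the disjoint discs
$B(\xi_k(\tau),r_1)$. During a short fixed time the centres move by less than $r_1/4$,
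so the Harnack inequality applies along this path. Then apply it to $u^\tau$ in
$\mathcal A$ up to time $0$. This bounds $z_i(y,\tau)$ by a multiple of the mass of
$u_i^\tau(0)$ in $\mathcal A$, and \eqref{outer} follows.

\step{3}{Convergence of the masses} By \eqref{L} and \eqref{outer},
$|\frac d{d\tau}m^k(\tau)|\le Ch(\tau)$. Since
$\int_\tau^\infty h\le4F(\tau-2)\le4(F(\tau)+h(\tau))$, the vector $m^k(\tau)$ has a
limit $m^k\in\Sigma$, and
\begin{equation}\label{conv}
|m^k(\tau)-m^k|\le C\big(F(\tau)+h(\tau)\big).
\end{equation}

Finally, take a cutoff $\psi$ equal to $1$ on $B_{3R}$ and supported in $B_{4R}$. By
(b), the mass of $u^\tau(t)$ on $\supp\nabla\psi$ is at most $Ch(\tau)$ for
$-1\le t<0$. By (a), $\int\psi u_i^\tau(-1)=\int\psi u_i^\tau(0)+O(h)$. Together with
\eqref{outer} this gives
\begin{equation}\label{bal}
\sum_km_i^k(\tau)=m_i(x_0)+F_i(\tau)+O(h(\tau)).
\end{equation}
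Letting $\tau\to\infty$ completes the proof.
\end{proof}

\section{Simultaneous blow-up}

Outside a distance of order $\sqrt{V_k}$ from $\xi_k$, the $k$-th subcollapse attracts
like a point mass, whatever its inner structure is. Its strength on species $i$ is
\[
\sigma_i^k=\frac1{2\pi}\sum_ja_{ij}m_j^k>0 .
\]
The radial drift in the frame of $\xi_k$, divided by $d_i$, is
\[
b_i=\frac{y-\xi_k}r\cdot\Big(\nabla v_i+\frac{y/2-\xi_k'}{d_i}\Big).
\]

\begin{lemma}[The field of a subcollapse]\label{field}
For each $\eta>0$ there are $K>0$ and $0<r_0\le\min\{\delta/2,\eta\min_id_i\}$ such
that, for large $\tau$,
\[
|r\,b_i+\sigma_i^k|\le\eta\qquad\text{whenever }K\sqrt{V_k}\le r\le r_0 .
\]
\end{lemma}

\begin{proof}
Fix such a point $y$ and $\lambda\in(0,1/4)$. The annulus
$\{\lambda r\le|y'-\xi_k|\le\delta\}$ carries mass at most
$\epsilon:=C(\lambda K)^{-2}$, by Chebyshev's inequality, and it contains $B(y,r/2)$.
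If $\epsilon\le\varepsilon_0$, Lemma \ref{eps} gives $\rho\le Cr^{-2}$ on
$B(y,c_*r/2)$. Hence the annulus contributes $O(\sqrt\epsilon/r)$ to $\nabla v_i(y)$.
The disc $B(\xi_k,\lambda r)$ carries the mass vector $m^k+O(\epsilon)+o(1)$, so it
contributes
\[
-\sigma_i^k\,\frac{y-\xi_k}{r^2}+\frac{O(\lambda+\epsilon)+o(1)}r .
\]
The mass outside $B(\xi_k,\delta)$ and the terms $y/2$, $\xi_k'$ contribute $O(1)$ to
$b_i$. Choose $\lambda$ small, then $K$ large, then $r_0$ small.
\end{proof}

\begin{theorem}[Simultaneous blow-up]\label{simul}
At every blow-up point $x_0$, and for every $i$,
\[
\lim_{t\uparrow T}\ \sup_{|x-x_0|\le R\sqrt{T-t}}u_i(x,t)=\infty .
\]
\end{theorem}

\begin{proof}
Fix $k$ and $0<\sigma<\min\{\sigma_i^k,2\}$, and apply Lemma \ref{field} with
$\eta=\sigma_i^k-\sigma$. For $K\sqrt{V_k}\le r\le r_0$, the mass
$Z(r,\tau)=\int_{B(\xi_k,r)}z_i$ satisfies
\[
Z_\tau=d_i\Big(Z_{rr}-\frac{Z_r}r-\int_{\partial B(\xi_k,r)}z_ib_i\Big)
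\ge d_i\Big(Z_{rr}+\frac{\sigma-1}rZ_r\Big).
\]
Choose $2-\sigma<b<2$, and put $\omega=d_ib(b-2+\sigma)r_0^{b-2}$ and
$s_0=r_0^b/\omega$. Given a large $\bar\tau$, let
$\ell=K\sup_{[\bar\tau-s_0,\bar\tau]}\sqrt{V_k}$. Then $\ell\to0$ as
$\bar\tau\to\infty$. With $c_0$ from Lemma \ref{coll}, the function
\[
\underline Z=\pi c_0r_0^{2-b}e^{-\bar\tau}\big(r^b-\ell^b-\omega(\bar\tau-\tau)\big)
\]
is a subsolution on $[\ell,r_0]\times[\bar\tau-s_0,\bar\tau]$. It is nonpositive at the
initial time and at $r=\ell$. At $r=r_0$ it lies below $Z$, because
$z_i\ge c_0e^{-\tau}$. By comparison, $Z(2\ell,\bar\tau)\ge ce^{-\bar\tau}\ell^b$. So
the mean of $u_i=e^{\bar\tau}z_i$ over this disc is at least $c\ell^{b-2}$, which tends
to infinity.
\end{proof}

\section{Mass separation}

In this section $n=2$. We first explain the idea, informally. A subcollapse of the
second species alone has mass $8\pi/a_{22}$, and its strength on the first species is
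$\beta=4a_{12}/a_{22}$. An exact point mass would trap that species when $\beta>2$.
Before time $T$, however, the subcollapse has positive width, and trapped cells escape
at a rate of about $V_k^{(\beta-2)/2}$. As $\beta$ may be close to $2$, we need $V_k$ to
decay faster than every power of $\tau$. We get this from two opposite estimates. Mass
that is still to be lost makes the subcollapses supercritical, so their variance cannot
be much smaller than that mass. On the other hand, variance $V$ forces a loss of mass at
a rate almost proportional to $V$.

Both parts of the proof use the test function $\psi=(r-\ell(\tau))_+^\gamma$, where
$\gamma>2$, $|\ell'|\le1$ and $\ell\ge K\sqrt{V_k}$. By Lemma \ref{field}, for
$r\le r_0$,
\begin{equation}\label{test}
\LL_i\psi=d_i\gamma\,(r-\ell)_+^{\gamma-2}\Big(\gamma-\sigma_i^k+(\sigma_i^k-1)\frac\ell r+e\Big),
\qquad|e|\le2\eta .
\end{equation}

\begin{theorem}[Capture]\label{capture}
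If $n=2$ and $2a_{12}>a_{22}$, then $m_1(x_0)>0$ at every blow-up point. In particular,
for system \eqref{two}, $m_1(x_0)>0$ if $\kappa>1/2$, and $m_2(x_0)>0$ if $\kappa<2$.
\end{theorem}

\begin{proof}
The second sentence follows from the first, since $a_{12}/a_{22}=\kappa$ and
$a_{12}/a_{11}=1/\kappa$. Suppose that $m_1(x_0)=0$. Then $m^k=(0,8\pi/a_{22})$ for
every $k$, so $\sigma_1^k=\beta>2$ and $\sigma_2^k=4$. Put $V=\sum_kV_k$. Throughout the
proof $\tau$ is large.

\step{1}{Differential inequalities for $V$} We have
$\partial_i\Lambda(m^k)=4\pi(2-\sigma_i^k)$. By \eqref{conv} and \eqref{bal},
\begin{equation}\label{super}
\sum_k\Lambda(m^k(\tau))=-4\pi(\beta-2)F_1-8\pi F_2+O(h+F^2),\qquad
\sum_km_1^k(\tau)\le F+Ch .
\end{equation}
Let $p_i^k=\int\phi_k(y-\xi_k)z_i$. By the choice of $\xi_k$, $p_1^k/d_1+p_2^k/d_2=0$.
The Cauchy-Schwarz inequality applied to $p_1^k$ therefore gives
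\begin{equation}\label{pol}
|p_1^k|+|p_2^k|\le C\sqrt{(F+h)V}.
\end{equation}
We now differentiate $V_k$. By the choice of $\xi_k$ and \eqref{outer}, the motion of the
centre contributes $O(h)$, and the drift $y/2$ contributes $V_k+O(h)$. Lemma \ref{vir},
centred at $\xi_k$ and rescaled by $\delta$, gives
\[
V_k'=\frac1{2\pi}\Lambda(m^k(\tau))+O\big(|p_1^k|+|p_2^k|+V_k+h\big).
\]
Summing, and using \eqref{super}, \eqref{pol} and Young's inequality, we obtain
\begin{equation}\label{ode}
-C(V+F+h)\le V'\le-cF+C(V+h).
\end{equation}

\step{2}{The variance changes slowly} Put
\[
H=F(\tau-2)-F(\tau+4),\qquad X=V(\tau)+H .
\]
On $[\tau,\tau+2]$ we have $h\le H$ and $|F-F(\tau)|\le H$. Let $s\in[\tau,\tau+1]$.
Integrate the upper bound in \eqref{ode} over $[s,s+1]$, with an integrating factor, and
use $V(s+1)\ge0$. This gives $F(\tau)\le C(V(s)+H)$. Hence $|V'|\le C(V+H)$ on
$[\tau,\tau+1]$, and so
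\begin{equation}\label{slow}
C^{-1}X\le V(s)+H\le CX,\qquad F(s)\le CX\qquad(\tau\le s\le\tau+1).
\end{equation}

\step{3}{Variance forces a loss of mass} Fix $q>1$. We claim that
\begin{equation}\label{key}
X\le C_qH^{1/q}.
\end{equation}
Suppose instead that $H^{1/q}=o(X)$ along a sequence $\tau\to\infty$. Then $H=o(X)$ as
well. Take $\gamma=2+2q$ and $\eta=(\gamma-4)/4$, with $K,r_0$ from Lemma \ref{field}. By
\eqref{slow} there is a constant $K_1$ such that $\ell_0:=K_1\sqrt X\ge K\sqrt{V(s)}$ on
$[\tau,\tau+1]$. Let $\ell(s)=\ell_0$ on $[\tau,\tau+\frac12]$, and let $\ell$ increase
linearly to $r_0$ on $[\tau+\frac12,\tau+1]$. We use \eqref{test} for $r\le r_0$ and
\eqref{outer} for $r\ge r_0$, and obtain
\[
\frac d{ds}\int\phi_k\psi z_2\ge c\int\phi_k(r-\ell)_+^{2q}z_2-CH,\qquad
\int\phi_k\psi z_2\Big|_{s=\tau+1}\le CH .
\]
Summing over $k$ and integrating, we find $s\in[\tau,\tau+\frac12]$ at which
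$\sum_k\int\phi_k(r-\ell_0)_+^{2q}z_2\le CH$. By H\"older's inequality, at this time
\begin{equation}\label{tail}
\int_{r\ge2\ell_0}\phi_kr^2z_2\le CH^{1/q}=o(X)\qquad\text{for every }k.
\end{equation}
The first species is negligible. Indeed, for each $r_1\in(0,\delta]$, \eqref{super},
\eqref{slow} and \eqref{outer} give $\int\phi_kr^2z_1\le Cr_1^2X+C(r_1)H$. So this
integral is $o(X)$. By \eqref{slow}, along a subsequence there is a fixed $k$ with
\begin{equation}\label{var}
\int\phi_kr^2z_2(s)\ge cX .
\end{equation}

Translate $u$ so that the point corresponding to $(\xi_k(s),s)$ becomes $(0,0)$, and
rescale with $\lambda=e^{-s/2}\sqrt X$. The resulting solutions are defined on intervals
$(-T_p,0]$ with $T_p\to\infty$. Along a subsequence, their values at time $0$ converge to
a pair $(0,\nu_2)$. By \eqref{tail}, $\nu_2$ has mass $8\pi/a_{22}$ and is supported in
$\overline B_{2K_1}$. Its barycentre is $0$, since $p_2^k=O(X)=o(\sqrt X)$ by
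\eqref{pol}. Its second moment is positive, by \eqref{tail} and \eqref{var}. So $\nu_2$
is not a Dirac mass.

Now Proposition \ref{rigid} applies. The only way to write $(0,8\pi/a_{22})$ as a sum of
elements of $\Sigma$ is with a single term. Hence the limit $w(t)$ is one Dirac mass for
every $t<0$. By continuity, so is $w(0)=\nu_2/d_2$. This contradiction proves
\eqref{key}.

\step{4}{Rate of concentration} Let $A_j=F(6j)$. By \eqref{slow} and \eqref{key} with
$\tau=6j-4$, we have $A_{j-1}-A_j\ge cA_j^q$ for large $j$. Considering separately the
cases $A_j\ge A_{j-1}/2$ and $A_j<A_{j-1}/2$, we get $A_j^{1-q}-A_{j-1}^{1-q}\ge c$. Thus
$F(\tau)\le C\tau^{-1/(q-1)}$. By \eqref{key}, $V(\tau)\le CF(\tau-2)^{1/q}$. Since $q>1$
is arbitrary,
\begin{equation}\label{decay}
V(\tau)=O(\tau^{-L})\qquad\text{for every }L>0 .
\end{equation}

\step{5}{The first species is trapped} Fix $k$. Choose $2<\gamma<\beta$ and
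$\eta=(\beta-\gamma)/4$, with the corresponding $K,r_0$. Let $\ell=\tau^{-2/(\gamma-2)}$.
By \eqref{decay}, $\ell\ge K\sqrt{V_k}$. By \eqref{test} there is $C_1$ such that
$\LL_1\psi\le0$ for $C_1\ell\le r\le r_0$, while $\LL_1\psi\le C\ell^{\gamma-2}=C\tau^{-2}$
for $r\le C_1\ell$. Put
\[
\Psi=\big(1-(2/r_0)^\gamma\psi\big)_+^3 .
\]
This is a convex nonincreasing $C^2$ function of $\psi$. It is supported in $r\le r_0$,
and it is at least $1/2$ for $r\le C_1\ell$. Therefore $\LL_1\Psi\ge-C\tau^{-2}\Psi$, and
\[
\frac d{d\tau}\int\Psi z_1\ge-\frac C{\tau^2}\int\Psi z_1 .
\]
Since $z_1>0$ and $\tau^{-2}$ is integrable, $m_1^k(\tau)\ge\int\Psi z_1\ge c>0$ for all
large $\tau$. This contradicts $m_1^k=0$.
\end{proof}

To show that the restriction on $\kappa$ is sharp, we need data whose collapses can draw
only on a prescribed part of the mass.

\begin{lemma}[Localized blow-up]\label{loc}
Let $\Lambda(\bar m)<0$ and $\eta>0$. If $\lambda$ is small enough, the following holds
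for all data of total mass at most $M$ with
\begin{equation}\label{data}
\Big|\int_{B_\lambda}u_0-\bar m\Big|<\lambda,\qquad
\sup_x\int_{B(x,1)\setminus B_\lambda}\sum_iu_{i0}<\lambda .
\end{equation}
The solution blows up in finite time, and $m_i(x_0)\le\bar m_i+\eta$ for all $i$ and all
blow-up points $x_0$.
\end{lemma}

\begin{proof}
We use the original variables, and put $U(t)=\int\phi|x|^2w$. By \eqref{weak}, $U(t)$ is
at most $C(\lambda+t)$, and so is $\int_{B(x,1/8)}\rho(t)$ for $|x|\ge1/2$. Let
$t<\min\{T,t_1\}$, where $t_1$ is small and independent of $\lambda$. Lemma \ref{eps}
with $r=\sqrt t/2$ gives $t\rho+\sqrt t\,|\nabla v_i|\le C$ on $|x|\ge1/2$. Testing the
$i$-th equation with $\phi$, we get
\[
\Big|\int\phi u_i(t)-\bar m_i\Big|\le C(\lambda+\sqrt t).
\]
By Lemma \ref{vir}, $U'\le\Lambda(\bar m)/2\pi+C\sqrt{\lambda+t}\le\Lambda(\bar m)/4\pi$
if $t_1$ and $\lambda$ are small. Since $0\le U$ and $U(0)\le C\lambda$, it follows that
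$T\le C\lambda<t_1$. All blow-up points lie in $\overline B_{1/2}$, and
$m_i(x_0)\le\bar m_i+C\sqrt\lambda$.
\end{proof}

Conditions \eqref{data} are open in $L^1$. They can be met with any total masses
$\theta_i\ge\bar m_i$, by spreading the remaining mass thinly. We now return to the
unknowns of \eqref{two}.

\begin{theorem}[Mass separation]\label{diagram}
Let $\kappa<1/2$, so that $\theta^*>0$. At every blow-up point of a solution of
\eqref{two} we have $m_2(x_0)>0$, and exactly one of the following holds:
\[
\text{\rm(S)}\quad m_1(x_0)=0\ \text{ and }\ m_2(x_0)\in\frac{8\pi}{\chi_2}\mathbb N;
\qquad\qquad\text{\rm(M)}\quad m_1(x_0)\ge\theta^* .
\]
\begin{itemize}
\item[(i)] If $\theta_1\le\theta^*$, only {\rm(S)} can occur.
\item[(ii)] If $\theta_2\le8\pi/\chi_2$, only {\rm(M)} can occur.
\item[(iii)] If $\theta_2>8\pi/\chi_2$, then among the data with masses
$\theta_1,\theta_2$ there is a nonempty $L^1$-open set whose solutions blow up with
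{\rm(S)} at every blow-up point. If also $\theta_1>\theta^*$, there is another such set
with {\rm(M)} at every blow-up point.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{capture} gives $m_2(x_0)>0$. If $m\in\Gamma$, then $P(0,m_2)\ge0=P(m)$, and
\[
P(m)-P(0,m_2)=m_1\Big(\frac{8\pi\mu}{\chi_1}-m_1-2m_2\Big).
\]
So either $m=(0,8\pi/\chi_2)$, or $m_1\ge8\pi\mu/\chi_1-2m_2\ge\theta^*$. Theorem
\ref{quant} now gives the alternative. Statements (i) and (ii) follow from the strict
inequalities $m_i(x_0)<\theta_i$ of Lemma \ref{coll}.

For (iii), apply Lemma \ref{loc} first with $\bar m=(0,\theta_2)$, for which
$P(\bar m)<0$. If $\eta$ is small, then $m_1(x_0)<\theta^*$, and (S) holds. Next let
$\theta_1>\theta^*$. Then $P(\theta_1,8\pi/\chi_2)=\theta_1(\theta^*-\theta_1)<0$, so we
may take $\bar m=(\theta_1,8\pi/\chi_2-\epsilon)$ with a small $\epsilon>0$. If $\eta$ is
small, then $m_2(x_0)<8\pi/\chi_2$, and (M) holds.
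\end{proof}

The case $\kappa>2$ follows by exchanging the species and rescaling time.

\section{Conclusions and open questions}

The question of simultaneous blow-up has two different answers. At the level of the
densities, blow-up is always simultaneous, at every point. At the level of the Dirac
masses, it is always simultaneous when $1/2<\kappa<2$, and it can fail when $\kappa<1/2$
or $\kappa>2$. In the latter ranges the outcome depends on the total masses, as
\cite{EVC} suggested, and separation persists under non-radial perturbations of the data.

For $\kappa=1/2$, Theorems \ref{quant} and \ref{simul} apply and $m_2(x_0)>0$, but we do
not know whether $m_1(x_0)$ can vanish. Here $\beta=2$, and both \eqref{super} and the
trapping argument degenerate. The same applies to $\kappa=2$, with the species exchanged.

For any number of species, $\Lambda_J(m^k)\ge\Lambda(m^k)$ with $J$ the complement of
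$\{i\}$ shows that $m_i^k>0$ implies $\sigma_i^k>2$. It is natural to ask whether the
converse holds for each subcollapse. The difficulty is that subcollapses of different
composition may exchange mass, so that \eqref{super} no longer has a sign. Finally,
separated collapses with $\kappa<1/2$ should be compared with the blow-up law for one
species, which is reviewed in \cite{BC}.

\end{document}
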